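\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{A uniform Shafarevich theorem for period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-projective variety over a number field that carries a polarized integral variation of Hodge structure whose period map has zero-dimensional fibers. We show that the number of $S$-integral points of $X$ is bounded in terms of the \emph{number} of primes in $S$, whatever their size, and that it grows more slowly than any exponential function of $\#S$. This applies, for example, to smooth hypersurfaces with good reduction outside $S$, counted up to geometric isomorphism. The Diophantine input is Vojta's height inequality, for which a proof has recently been posted. We also show that no bound in terms of $\#S$ holds if one assumes only that all subvarieties of $X$ are of log general type.
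\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be a number field, $X$ a quasi-projective $K$-variety with a fixed integral model, and $S$ a finite set of rational primes. Suppose that $X_\C$ carries a geometric variation of Hodge structure whose period map has zero-dimensional fibers. Ellenberg, Lawrence and Venkatesh \cite{ELV} proved that $X$ has $O_{S,\eps}(B^\eps)$ $S$-integral points of height at most $B$. They also pointed out that the Lang--Vojta conjecture would give finiteness.

In December 2026 a proof of Vojta's conjecture was announced by Alp\"oge and a colleague (see \cite[\S1.4]{Tur}), and a proof was posted by OpenAI \cite{OAI}. Finiteness follows, and we claim no credit for it. The question addressed here is how many points there are.

\begin{thm}\label{thm1}
Suppose that $X_\C$ carries a polarized integral variation of Hodge structure whose period map has zero-dimensional fibers. Then, for every $\eps>0$ and every finite set $S$ of primes,
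\begin{equation}\label{main}
\#\{\text{$S$-integral points of $X(K)$}\}=O_\eps\bigl(e^{\eps\#S}\bigr).
\end{equation}
More generally, the $S$-integral points of $X$ over all extensions of $K$ of degree at most $\delta$ that are unramified outside $S$, taken together, number $O_{\delta,\eps}(e^{\eps\#S})$.
\end{thm}

The implied constants depend on $X$ and its model, but not on $S$. The variation need not be geometric. The bound cannot be made polynomial in $\#S$: already for $\P^1\setminus\{0,1,\infty\}$ there are arbitrarily large sets $S$ with more than $\exp((\#S)^{2-\sqrt2-\eps})$ integral points \cite{KS}.

Theorem \ref{thm1} comes from a statement about algebraic points on arbitrary varieties, in which neither Hodge theory nor integrality appears. Write $\mathcal P(\delta,S)$ for the set of points of $\P^m(\Qb)$ whose field of definition has degree at most $\delta$ over $\Q$ and is unramified outside $S$.

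\begin{thm}\label{thm2}
Given $m,d,\delta\ge1$ and $\eps>0$, there are constants $C$ and $d'$ with the following property. Let $Y\subset\P^m_{\Qb}$ be an irreducible closed subvariety of degree at most $d$, and let $S$ be a finite set of primes. Then $Y(\Qb)\cap\mathcal P(\delta,S)$ is covered by at most $Ce^{\eps\#S}$ irreducible closed subvarieties of $Y$ of degree at most $d'$, each of which is a point or is not of general type.
\end{thm}

These theorems, and the corollaries below, depend on Vojta's inequality for points of bounded degree, stated as Theorem \ref{vojta}. We know the preprint \cite{OAI} only through later papers that cite it, and we have not checked its proof. We quote the inequality in Vojta's standard formulation. A reader who prefers to do so may regard Theorem \ref{vojta} as a hypothesis.

Our first corollary should be compared with \cite[Cor.~1.3]{ELV}, where the bound depends on a height cutoff and, in an unspecified way, on $S$ or on the discriminant.

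\begin{cor}\label{corhyp}
Fix $n\ge3$ and $d\ge3$ with $(n,d)\ne(3,3),(4,3)$. The forms of degree $d$ in $n$ variables over $\Z[1/S]$ whose discriminant is an $S$-unit lie in $O_{n,d,\eps}(e^{\eps\#S})$ orbits of $\GL_n(\Qb)$. In particular, the integral forms of discriminant $N\ne0$ lie in $O_{n,d,\eps}(\tau(N)^\eps)$ such orbits, where $\tau$ is the divisor function.
\end{cor}

Because the bound is uniform in $S$, it also counts \emph{rational} points. For a geometric variation, moreover, good reduction can be replaced by a condition on a single residual Galois representation.

\begin{cor}\label{corgal}
Let $X$ be as in Theorem \ref{thm1}.
\begin{itemize}
\item[(a)] For $x\in X(K)$, let $N(x)$ be the product of the rational primes above which $x$ fails to be integral. Then, for $B\ge 3$,
\[\#\{x\in X(K):N(x)\le B\}=O_\eps\bigl(B(\log B)^\eps\bigr).\]
\item[(b)] Suppose the variation is $R^i\pi_*\Z$ modulo torsion, for a smooth projective $K$-morphism $\pi:\mathfrak X\to X$. Then, for every sufficiently large prime $\ell$, there are $O_{\ell,\eps}(e^{\eps\#S})$ points $x\in X(K)$ such that $H^i(\mathfrak X_{x,\Qb},\F_\ell)$ is unramified outside $S$.
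\end{itemize}
\end{cor}

The model for bounds depending only on $\#S$ is Evertse's exponential bound for the unit equation \cite{Ev}. A subexponential bound for $S$-unit counts has recently been announced by Goel \cite{Goel}, and this is the closest statement to \eqref{main} that we know. For general period maps we know of no earlier bound in terms of $\#S$ alone.

The idea of deducing uniformity from non-density on fiber powers is due to Caporaso, Harris and Mazur \cite{CHM}. It was developed by Abramovich \cite{Ab}, Pacelli \cite{Pac}, and Abramovich and Voloch \cite{AV}. Their results bound the number of points over one field at a time. Vojta's conjecture was combined with level structures on abelian varieties by Abramovich and V\'arilly-Alvarado \cite{AVA}.

\subsection{Discussion of the proof}

As in \cite{ELV}, we begin by lifting integral points to an \'etale cover. By a theorem of Brunebarbe \cite{Br}, there is a cover all of whose subvarieties are of general type. The lifts are defined over fields of bounded degree, unramified outside $S$ and a fixed finite set. By \cite{AV} and the Bombieri--Lang conjecture, each such field contributes boundedly many points.

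This is not enough, because the number of fields is governed by class groups and is not expected to be bounded in terms of $\#S$. For example, the Cohen--Lenstra heuristics predict arbitrarily many cubic fields with the same prime discriminant. We must therefore compare points defined over \emph{different} fields.

The comparison rests on the fact that a prime contributes about $\log p$ to the logarithmic root discriminant of a compositum, however many of the constituent fields it ramifies in. The canonical height of a tuple of points, by contrast, is the sum of the heights of its entries. So Vojta's inequality says that, for a general tuple, the sets of ramified primes cannot overlap very much.

On the other hand, a probabilistic argument (Lemma \ref{containers}) sorts the subsets of $S$ into $O(e^{\eps\#S})$ classes, within each of which the overlap is large. The points belonging to one class must then lie on a hypersurface section of bounded degree, and we repeat the argument on that section. This descent through subvarieties of bounded degree follows \cite{ELV}, with sets of ramified primes in the role of residue classes.

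The subvarieties that arise move in families, and their heights are not controlled. Vojta's inequality is useful for a family only if the family has maximal variation. Passing to such a family requires a base change, which introduces ramification outside $S$. The key point, in Lemma \ref{induction}, is that this new ramification can take only boundedly many forms. It can therefore be made the same for all the points under comparison, and it is paid for once.

We mention some limits of the result.
\begin{itemize}
\item The constants are ineffective, and the argument gives no explicit function in place of $\eps\#S$. A bound $\exp((\#S)^{\theta})$ with $\theta<1$ would seem to need control of Vojta's inequality as the dimension grows.
\item The period map is used only to produce the \'etale cover, but some such input is necessary. Example \ref{counter} is a surface, all of whose subvarieties are of log general type, on which the number of $S$-integral points is unbounded while $\#S$ stays bounded.
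\item Corollary \ref{corhyp} counts geometric classes. Counting twists brings class groups back, and we make no claim about that.
\end{itemize}

\subsection{Notation and integral models}

Varieties over $\Qb$ are reduced and irreducible. A variety is \emph{of general type} if the canonical bundle of a smooth projective model is big. Heights are absolute and logarithmic, and $h$ is the Weil height on projective space.

For a number field $L$, let $\Ram(L)$ be the set of rational primes ramified in $L$, and put
\[ d(L)=\frac{\log|\disc L|}{[L:\Q]}. \]
For $x\in\P^m(\Qb)$, the \emph{degree} of $x$ is $[\Q(x):\Q]$, and $\Ram(x)=\Ram(\Q(x))$. The \emph{weight} of a finite set $P$ of primes is
\[ w(P)=\sum_{p\in P}\log p. \]
We write $s=\#S$.

An integral model of $X$ is a separated scheme of finite type over the integers of $K$ with generic fiber $X$. A point of $X(L)$ is $S$-integral if it extends to a point of the model over $\mathfrak o_L[1/S]$. Two models agree away from finitely many primes, so the choice of model affects only the constants in Theorem \ref{thm1}.

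\section{Some results used in the proof}

The first result is \cite[Conj.~2.1]{Vo} with empty divisor. It is the only thing we take from \cite{OAI}.

\begin{thm}[Vojta's inequality]\label{vojta}
Let $Z$ be a smooth projective variety over a number field $F$, let $A$ be a big divisor on $Z$, and let $\delta\ge1$ and $\eta>0$. There is a proper closed subset $\Xi\subset Z$ such that
\[ h_{K_Z}(z)\le d(F(z))+\eta\,h_A(z)+O(1) \]
for all $z\in (Z\setminus\Xi)(\Qb)$ with $[F(z):F]\le\delta$.
\end{thm}

It is essential for us that the coefficient of $d(F(z))$ does not grow with $\dim Z$.

Suppose a complex variety $X$ carries a polarized integral variation of Hodge structure with lattice $\mathsf V$. Let $X(\ell)\to X$ be the finite \'etale cover parametrizing bases of $\mathsf V/\ell\mathsf V$.

\begin{thm}[Brunebarbe \cite{Br}]\label{brun}
If the period map has zero-dimensional fibers, then for all sufficiently large primes $\ell$ every positive-dimensional subvariety of $X(\ell)$ is of general type.
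\end{thm}

The conclusion is birational in the subvariety, so the case of singular $X$ follows from the smooth case by stratifying.

\begin{lem}\label{discs}
Fix $m$ and $\delta$.
\begin{itemize}
\item[(a)] If $[L:\Q]\le\delta$, then $d(L)\le w(\Ram(L))+O_\delta(1)$.
\item[(b)] If $x\in\P^m(\Qb)$ has degree at most $\delta$, then $w(\Ram(x))=O_{m,\delta}(1+h(x))$.
\end{itemize}
\end{lem}

\begin{proof}
A prime $p>\delta$ is at most tamely ramified in $L$, so its exponent in $\disc L$ is less than $[L:\Q]$. The exponent of a prime $p\le\delta$ is bounded in terms of $\delta$. This gives (a).

For (b), scale a coordinate of $x$ to be $1$. A prime ramified in $\Q(x)$ is ramified in $\Q(\alpha)$ for some coordinate $\alpha$. It therefore divides the discriminant of the minimal polynomial of $\alpha$ over $\Z$. That discriminant is a nonzero integer, and its logarithmic size is $O_\delta(1+h(x))$.
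\end{proof}

The next lemma is the geometry behind the fibered power theorem \cite{Ab}. We use the version provided by weak semistable reduction \cite{AK}.

\begin{lem}\label{variation}
Let $W\to T$ be a flat projective morphism of $\Qb$-varieties with geometrically integral fibers, whose geometric generic fiber has positive dimension and is of general type. Then there exist
\begin{itemize}
\item a flat morphism $g:V\to B$ of projective $\Qb$-varieties, with $B$ smooth and with geometrically integral generic fiber,
\item a variety $\widetilde T$ with dominant morphisms $\widetilde T\to T$ and $\beta:\widetilde T\to B$, the first generically finite, and
\item a birational map $W\times_T\widetilde T\dashrightarrow V\times_B\widetilde T$ over $\widetilde T$,
\end{itemize}
such that:
\begin{itemize}
\item[(a)] every fiber power $V^k_B=V\times_B\dots\times_BV$ is irreducible and has Gorenstein canonical singularities;
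\item[(b)] the line bundle $\omega_{V/B}$ is big.
\end{itemize}
\end{lem}

\begin{proof}
Choose an algebraically closed subfield of $\overline{\Qb(T)}$, of least transcendence degree, over which the geometric generic fiber is birationally defined. Spreading out a model over this subfield gives a family of maximal variation in the sense of Viehweg. Its base may be a point.

By \cite[Thm.~0.3]{AK}, after altering the base and modifying the total space, this family becomes a weakly semistable morphism $g:V\to B$. It still has maximal variation. The identification of geometric generic fibers is defined over a finite extension of $\Qb(T)$ containing $\Qb(B)$. We take for $\widetilde T$ a sufficiently small model of that extension.

A weakly semistable morphism is flat and Gorenstein, and its total space has rational Gorenstein singularities. The last property survives any dominant base change from a variety with rational Gorenstein singularities \cite[\S6]{AK}. So by induction $V^k_B$ has rational Gorenstein singularities, and these are canonical. It is irreducible because it is flat over $B$ with irreducible generic fiber. This proves (a).

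By Koll\'ar's theorem \cite{Ko}, applied to a resolution of $V$, the sheaf $g_*\omega_{V/B}^{\otimes a}$ is big for some $a>0$. Let $\mathcal H$ be an ample line bundle on $B$. It follows that, for some $b>0$, the bundle $\omega_{V/B}^{\otimes ab}\otimes g^*\mathcal H^{-1}$ has a nonzero section over the complement of a subset of $B$ of codimension at least two. This section extends to $V$, since $g$ is flat and $V$ is normal. Also $\omega_{V/B}$ is big on the generic fiber, so $\omega_{V/B}\otimes g^*\mathcal H^{\otimes N}$ is big for large $N$. Multiplying by the $N$th power of the section proves (b).
\end{proof}

\begin{lem}\label{linalg}
Let $Y\subset\P^m_{\Qb}$ be a closed subvariety and $\Sigma\subset Y(\Qb)$. Suppose that every form of degree $e$ vanishing on $\Sigma$ vanishes on $Y$.
\begin{itemize}
\item[(a)] Every form of multidegree $(e,\dots,e)$ vanishing on $\Sigma^k$ vanishes on $Y^k$.
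\item[(b)] If $e\ge\deg Y$ and the points of $\Sigma$ have degree at most $\delta$, then $Y$ is defined over a number field of degree $O_{m,e,\delta}(1)$.
\end{itemize}
\end{lem}

\begin{proof}
By hypothesis, evaluation on $\Sigma$ is injective on the degree $e$ part of the coordinate ring of $Y$. A tensor power of an injective linear map is injective, which gives (a).

For (b), there are at most $\binom{m+e}{e}$ points of $\Sigma$ that already cut out the space of forms of degree $e$ vanishing on $Y$. That space is therefore defined over the compositum of their fields. Since $e\ge\deg Y$, its common zero set is $Y$.
\end{proof}

The last lemma is the source of the subexponential bound. Its conclusion does not involve the size of the primes.

\begin{lem}\label{containers}
Let $S$ be a set of $s$ primes, $H>0$ and $\Lambda\ge1$. There is a collection $\mathcal U$ of at most $3(s+1)e^{s/\Lambda}$ subsets of $S$, each of weight at most $3\Lambda H$, such that every $P\subset S$ with $w(P)\le H$ is contained in a member of $\mathcal U$.
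\end{lem}

\begin{proof}
We may assume $s\ge1$. Choose a random subset $U\subset S$ by including each $p$ independently with probability
\[ q_p=\min\Bigl(1,\frac{\Lambda H}{s\log p}\Bigr). \]
The expected weight of $U$ is at most $\Lambda H$.

Fix $P$ with $w(P)\le H$. Since $\min(1,1/u)\ge e^{-u}$ for $u>0$, the probability that $P\subset U$ is
\[ \prod_{p\in P}q_p\ \ge\ \exp\Bigl(-\frac{s\,w(P)}{\Lambda H}\Bigr)\ \ge\ e^{-s/\Lambda}. \]
The event $w(U\setminus P)\le2\Lambda H$ is independent of this one, and by Markov's inequality it has probability at least $1/2$. So with probability at least $\frac12e^{-s/\Lambda}$ we have both $P\subset U$ and $w(U)\le3\Lambda H$.

Take $\lceil2(s+1)e^{s/\Lambda}\rceil$ independent samples and discard those of weight greater than $3\Lambda H$. The probability that some $P$ is left uncovered is at most $2^se^{-(s+1)}<1$.
\end{proof}

\section{Reduction to Theorem \ref{thm2}}

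\subsection*{Deduction of Theorem \ref{thm1} from Theorem \ref{thm2}}

Fix $\ell$ as in Theorem \ref{brun}. A finite \'etale cover of $X_\C$ descends to $\Qb$, so $X(\ell)\to X$ is defined over a finite extension $K'$ of $K$. There is a finite set of primes $S_0\supset\Ram(K')$ such that this cover extends to a finite \'etale cover of the integral model over $\mathfrak o_{K'}[1/S_0]$. Fix a locally closed embedding $X(\ell)\subset\P^m$ over $K'$.

Let $x\in X(L)$ be $S$-integral, where $L/K$ has degree at most $\delta$ and is unramified outside $S$. The fiber of the cover above $x$ is finite \'etale over $\mathfrak o_{LK'}[1/(S\cup S_0)]$. So $x$ has a preimage in $\mathcal P(\delta',S\cup S_0)$, where $\delta'$ depends only on $\delta$, $K'$ and the degree of the cover.

Apply Theorem \ref{thm2} to the closure of each geometric component of $X(\ell)$, and discard the resulting subvarieties that do not meet $X(\ell)$. By Theorem \ref{brun}, those that remain are points. There are $O_{\delta,\eps}(e^{\eps\#S})$ of them. \qed

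\subsection*{Deduction of the corollaries}

For Corollary \ref{corhyp}, fix a prime $q\ge3$ not dividing $d$. By a theorem of Javanpeykar and Loughran \cite{JL}, smooth hypersurfaces of degree $d$ in $\P^{n-1}$ with level $q$ structure are parametrized by a smooth affine scheme $M$ over $\Z[1/q]$. This scheme is finite \'etale over the moduli stack of smooth hypersurfaces. Here we use $(n,d)\ne(3,3)$. By the infinitesimal Torelli theorem \cite[Thm.~9.8]{Gr}, the period map of $M_\C$ has zero-dimensional fibers. Here we use $(n,d)\neq(4,3)$.

A form with $S$-unit discriminant gives a $\Z[1/S]$-point of the stack. It lifts to an $(S\cup\{q\})$-integral point of $M$ over a field of bounded degree that is unramified outside $S\cup\{q\}$. Two forms with the same lift are equivalent under $\GL_n(\Qb)$. So the first assertion follows from the second part of Theorem \ref{thm1}, applied to the components of $M_\Q$. For the second assertion, let $S$ be the set of primes dividing $N$ and use $2^{\#S}\le\tau(N)$.

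For Corollary \ref{corgal}(a), let $\nu(N)$ be the number of primes dividing $N$. By Theorem \ref{thm1} there are $O_\eta(e^{\eta\nu(N)})$ points with $N(x)=N$, for any $\eta>0$. It remains to apply the standard estimate
\[ \sum_{N\le B}e^{\eta\nu(N)}=O_\eta\bigl(B(\log B)^{e^\eta-1}\bigr). \]

For Corollary \ref{corgal}(b), take $\ell$ large enough that Theorem \ref{brun} applies and that the integral cohomology of the fibers has no $\ell$-torsion. Then $X(\ell)$ is the base change to $\C$ of the $K$-scheme of bases of $R^i\pi_*\F_\ell$. A point of this scheme above $x\in X(K)$ is defined over the field cut out by $H^i(\mathfrak X_{x,\Qb},\F_\ell)$. For the points $x$ in question, that field has bounded degree and is unramified outside $S\cup\Ram(K)$. We conclude as in the proof of Theorem \ref{thm1}. \qed

\medskip

For finiteness, Vojta's conjecture needs only that all subvarieties of $X$ be of log general type. The following example, which is unconditional, shows that this is not enough for uniformity.

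\begin{exmp}\label{counter}
Put $f=x(x-1)y$. Let $X$ be the complement in $\A^2$ of the curves $f=\pm1$ and of the six points
\[ (0,\pm1),\qquad(1,\pm1),\qquad(-1,0),\qquad(2,0), \]
with the evident model over $\Z$.

The function $f$ maps $X$ onto $\A^1\setminus\{\pm1\}$, and every component of every fiber is a line with at least two points removed. Hence every curve in $X$ is of log general type. So is $X$ itself, by Kawamata's addition theorem \cite{Ka}.

Fix $M\ge1$. We can find integers $3\le x_1<\dots<x_M$ such that
\[ a=\prod_i x_i(x_i-1)\qquad\text{and}\qquad b=\prod_i(x_i+1)(x_i-2) \]
have no common odd prime factor. Indeed, the two quadratics differ by $2$, so it suffices to choose each new $x_i$ congruent to $x_1$ modulo all primes dividing the products formed so far.

Consider positive multiples $t$ of $a^2$ in a fixed progression on which $t\not\equiv0,\pm1$ modulo each prime $p>3$ dividing $b$. By Brun's sieve, we may choose such a $t$ so that $t^2-1$ has at most $c$ prime factors, for an absolute constant $c$. Let $S$ consist of these primes together with $2$ and $3$, and put $y_i=t/(x_i(x_i-1))$.

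Let $p\notin S$. Then $f(x_i,y_i)=t\not\equiv\pm1\pmod p$. If $x_i\equiv0$ or $1$, then $p\mid a$, so $y_i\equiv0$. If $x_i\equiv-1$ or $2$, then $p\mid b$, so $y_i\not\equiv0$. Thus all $M$ points $(x_i,y_i)$ are $S$-integral, although $\#S\le c+2$.
\end{exmp}

\section{Proof of Theorem \ref{thm2}}

We first extract from Vojta's inequality a lower bound for the ramification of a tuple of points. We then use it to lower the dimension by one, and iterate.

\subsection{The ramification of a general tuple}

Let $g:V\to B$ be as in Lemma \ref{variation}, and fix an embedding $V\subset\P^M$. Heights, degrees and ramification of points of $V$ refer to this embedding.

\begin{lem}\label{tuples}
There are constants $c>0$ and $k_0$, depending only on $g$ and the embedding, with the following property. For all $k\ge k_0$ and $\delta_1\ge1$, there are a proper closed subset $\Xi\subset V^k_B$ and a number $h_0\ge1$ such that
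\begin{equation}\label{overlap}
w\bigl(\Ram(v_1)\cup\dots\cup\Ram(v_k)\bigr)\ \ge\ c\sum_{i=1}^k h(v_i)
\end{equation}
whenever $(v_1,\dots,v_k)\in V^k_B\setminus\Xi$ and every $v_i$ has degree at most $\delta_1$ and height at least $h_0$.
\end{lem}

The important feature is that $c$ does not depend on $k$.

\begin{proof}
Since $\omega=\omega_{V/B}$ is big, there is $c_0>0$ such that $h_\omega\ge c_0h-O(1)$ outside a proper closed subset of $V$. There is also $C_0$ such that $|h_{K_B}(g(v))|\le C_0(1+h(v))$ on all of $V$. Put $k_0=4C_0/c_0$.

Let $Z\to V^k_B$ be a resolution of singularities, with projections $p_i:Z\to V$ and $p:Z\to B$. Let $F$ be a number field over which all of these are defined. By Lemma \ref{variation}(a),
\[ K_Z=\sum_{i=1}^kp_i^*\omega+p^*K_B+E \]
with $E$ effective. Let $z\in Z(\Qb)$ lie above $(v_1,\dots,v_k)$, and write $\mathsf h=\sum_ih(v_i)$. All the $v_i$ have the same image in $B$, and one of them has height at most $\mathsf h/k$. Hence, for $z$ outside a proper closed subset,
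\[ h_{K_Z}(z)\ \ge\ \Bigl(c_0-\frac{C_0}k\Bigr)\mathsf h-O(1)\ \ge\ \frac{3c_0}4\,\mathsf h-O(1). \]
Here and below, the $O(1)$ terms may depend on $k$ and $\delta_1$.

Where the resolution is an isomorphism, $F(z)=F(v_1,\dots,v_k)$. This field has bounded degree, and it is ramified only at $\Ram(F)\cup\bigcup_i\Ram(v_i)$. Apply Theorem \ref{vojta} with the big divisor $A=\sum_ip_i^*\mathcal O(1)$ and with $\eta=c_0/4$. Together with Lemma \ref{discs}(a), it gives
\[ \frac{c_0}2\,\mathsf h\ \le\ w\Bigl(\bigcup_i\Ram(v_i)\Bigr)+O(1) \]
outside a proper closed subset $\Xi$ of $V^k_B$. Take $c=c_0/4$, and take $h_0$ large enough to absorb the $O(1)$.
\end{proof}

\subsection{Bounding points on a subvariety}

Here is the inductive step.

\begin{lem}\label{induction}
Given $m,d,\delta$ and $\eps>0$, there are constants $C$ and $e$ with the following property. Let $Y\subset\P^m_{\Qb}$ be a closed subvariety of general type, of positive dimension and degree at most $d$. Then, for every $S$, the set $Y(\Qb)\cap\mathcal P(\delta,S)$ is covered by at most $C\exp(\eps s)$ hypersurfaces of degree at most $e$, none of which contains $Y$.
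\end{lem}

\begin{proof}
In this proof ``bounded'' means bounded independently of $Y$ and $S$. A \emph{section} means a hypersurface of bounded degree that does not contain $Y$. Write $\Sigma=Y(\Qb)\cap\mathcal P(\delta,S)$.

\medskip
\emph{Step 1: Passing to a family of maximal variation.}
The geometrically integral subschemes of $\P^m$ of positive dimension and degree at most $d$ form an open subscheme of finite type in the Hilbert scheme; see \cite[Lemma 2.4]{ELV}. Let $T$ be an irreducible locally closed $\Qb$-subvariety of this locus, and let $W\to T$ be the universal family, with fibers $Y_t$. By Noetherian induction, it is enough to prove the lemma for the $Y_t$ with $t$ in some dense open subset of $T$. So we may shrink $T$ finitely many times, in a way independent of $S$.

After shrinking, $W\to T$ has a simultaneous resolution. By invariance of plurigenera \cite{Siu}, either no fiber is of general type, and there is nothing to prove, or all geometric fibers are. In the second case apply Lemma \ref{variation} and fix an embedding $V\subset\P^M$. Let $F$ be a number field over which all these data are defined.

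After shrinking again, we may assume the following. The variety $\widetilde T$ is affine, and $\widetilde T\to T$ is finite and surjective. The rational map $W\times_T\widetilde T\dashrightarrow V$ is given by a tuple of forms $\phi=(\phi_0:\dots:\phi_M)$ with coefficients in $F[\widetilde T]$. For every $u\in\widetilde T$ above $t\in T$, the fiber $V_{\beta(u)}$ is integral, and the specialized tuple $\phi_u$ defines an open immersion
\[ \phi_u:Y_u^\circ\hookrightarrow V_{\beta(u)}, \]
where $Y_u^\circ$ is the complement of a section in $Y_t$.

Now fix $Y=Y_t$ and a point $u$ above $t$. If some form of degree $d$ vanishes on $\Sigma$ but not on $Y$, we are done. Otherwise, by Lemma \ref{linalg}(b), the point $t$ has bounded degree. The Galois closure $L$ of $F(u)$ over $\Q$ then has bounded degree too, and the forms $\phi_u$ have coefficients in $L$.

At the cost of one section we may assume $\Sigma\subset Y_u^\circ$. The points $v(x)=\phi_u(x)$, for $x\in\Sigma$, are distinct points of $V_{\beta(u)}$. Their degrees are at most a constant $\delta_1$.

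\medskip
\emph{Step 2: Choice of constants.}
By Lemma \ref{discs}(b) there is $C_1\ge1$ such that
\begin{equation}\label{ramheight}
w(\Ram(v))\le C_1h(v)
\end{equation}
for every $v\in\P^M(\Qb)$ of degree at most $\delta_1$ and height at least $1$. Let $c$ and $k_0$ be as in Lemma \ref{tuples}. Put $\Lambda=\max(1,2/\eps)$, and fix $k\ge k_0$ with
\begin{equation}\label{kchoice}
\frac{ck}{2C_1}>1+3\Lambda.
\end{equation}
Lemma \ref{tuples} now supplies $\Xi$ and $h_0$. Choose a multihomogeneous form $Q$, of the same degree in each of its $k$ sets of variables, that vanishes on $\Xi$ but not on $V^k_B$.

None of these choices depends on $t$, $u$ or $S$. Since $\beta$ is dominant, we may shrink $T$ one last time so that $Q$ does not vanish identically on $V_{\beta(u)}^k$ for any $u$.

By Northcott's theorem, only boundedly many $x\in\Sigma$ have $h(v(x))<h_0$. Each lies on a section, and we remove them from $\Sigma$.

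\medskip
\emph{Step 3: Ramification outside $S$.}
The field $L$ may be ramified at many primes outside $S$, and so may the points $v(x)$. We claim that, as $x$ ranges over $\Sigma$, the set $\Ram(v(x))\setminus S$ takes boundedly many values.

For $\gamma\in\Gal(L/\Q)$, let $\phi_u^\gamma$ be the tuple obtained by applying $\gamma$ to the coefficients of $\phi_u$. Put
\[ \Gamma(x)=\{\gamma\in\Gal(L/\Q):\ \phi_u^\gamma\text{ is defined at $x$, and }\phi_u^\gamma(x)=\phi_u(x)\}. \]
Let $p\notin S$, and let $\sigma\in\Gal(\Qb/\Q)$ belong to an inertia group above $p$. Since $x\in\mathcal P(\delta,S)$, we have $\sigma x=x$. Therefore
\[ \sigma(v(x))=\phi_u^{\sigma|_L}(x), \]
and $\sigma$ fixes $v(x)$ exactly when $\sigma|_L\in\Gamma(x)$.

The prime $p$ is unramified in $\Q(v(x))$ exactly when every such $\sigma$ fixes $v(x)$. So $\Ram(v(x))\setminus S$ is determined by $\Gamma(x)$. As $\Gamma(x)$ is a subset of a group of bounded order, the claim follows.

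Splitting $\Sigma$ into boundedly many parts, we may thus assume that there is a set of primes $R$ such that, for all $x\in\Sigma$,
\[ \Ram(v(x))=R\sqcup P(x)\qquad\text{with }P(x)\subset S. \]

\medskip
\emph{Step 4: Sorting by ramification in $S$.}
Put $H(x)=\max\bigl(1,w(R),w(P(x))\bigr)$. By \eqref{ramheight},
\begin{equation}\label{Hh}
H(x)\le C_1\,h(v(x)).
\end{equation}
Let the \emph{scale} of $x$ be the power of two $H$ with $H/2<H(x)\le H$.

Only $O((s+1)^2)$ scales occur. Indeed, either $H(x)=\max(1,w(R))$, or $H(x)=w(P(x))$. In the latter case $H(x)$ lies in $[\log p,\,s\log p]$, where $p\in S$ is the largest element of $P(x)$.

For each scale $H$ that occurs, let $\mathcal U_H$ be the collection given by Lemma \ref{containers}. Then $\Sigma$ is covered by the sets
\[ \Sigma(H,U)=\{x\in\Sigma:\ x\text{ has scale $H$, and }P(x)\subset U\},\qquad U\in\mathcal U_H. \]
The number of these sets is $O\bigl((s+1)^3\exp(s/\Lambda)\bigr)=O(\exp(\eps s))$. It remains to show that each of them lies on a section.

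\medskip
\emph{Step 5: Each class lies on a section.}
Take any $x_1,\dots,x_k\in\Sigma(H,U)$, and put $v_i=v(x_i)$. Every $\Ram(v_i)$ is contained in $R\cup U$, so
\[ w\Bigl(\bigcup_i\Ram(v_i)\Bigr)\ \le\ w(R)+w(U)\ \le\ (1+3\Lambda)H. \]
On the other hand, \eqref{Hh} and \eqref{kchoice} give
\[ c\sum_ih(v_i)\ \ge\ \frac{ck}{2C_1}H\ >\ (1+3\Lambda)H. \]
So \eqref{overlap} fails, and $(v_1,\dots,v_k)$ must lie in $\Xi$.

Thus $Q$ vanishes on $v(\Sigma(H,U))^k$ but not on $V_{\beta(u)}^k$. By Lemma \ref{linalg}(a), some form of bounded degree vanishes on $v(\Sigma(H,U))$ but not on $V_{\beta(u)}$. Its composite with $\phi_u$ has bounded degree and vanishes on $\Sigma(H,U)$. It does not vanish on $Y$, because $\phi_u(Y_u^\circ)$ is dense in $V_{\beta(u)}$. This is the required section.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm2}}

Fix $m$ and $\delta$. We prove the theorem for varieties of dimension at most $n$, and for all $d$ and $\eps$, by induction on $n$.

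If $Y$ is a point or is not of general type, then $Y$ itself is an admissible covering. This settles the case $n=0$.

Otherwise apply Lemma \ref{induction} with $\eps/2$ in place of $\eps$. The points in question lie on $O(\exp(\eps s/2))$ hypersurfaces of degree at most $e$, none containing $Y$. By B\'ezout's theorem, each of these meets $Y$ in at most $de$ irreducible components. Each component has degree at most $de$ and dimension at most $n-1$.

Apply the inductive hypothesis to every component, with $de$ in place of $d$ and $\eps/2$ in place of $\eps$. The constants it provides are the same for all components, since they do not depend on the variety or on its field of definition. Altogether we obtain $O(\exp(\eps s))$ subvarieties of bounded degree, each of which is a point or is not of general type. \qed

\end{document}
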